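\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\td}{td}

\begin{document}

\title{A Short Proof of the Lower Bounds for Block-Structured Integer Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The constraint matrix of a multi-stage integer program falls apart into independent blocks, recursively, when a few columns are removed.
Hunkenschr\"oder, Klein, Kouteck\'y, Lassota, and Levin showed that the Exponential Time Hypothesis excludes running time $2^{2^{S^{o(1)}}}|I|^{O(1)}$ for these programs, where $S=\prod_i(\sigma_i+1)$ and the $\sigma_i$ are the stage sizes.
Their proof rests on a chain of reductions through quadratic congruences.
We give a self-contained reduction from \textsc{3-Sat} with a single gadget, which is Horner's rule applied to a forbidden residue class.
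For constant stage sizes, it also sharpens $S^{o(1)}$ to $o(S)$.
We add a short proof of the companion bound for tree-fold programs.
\end{abstract}

\section{Introduction}
An \emph{integer program} (IP) asks for $\min\{c^\intercal x : Ax=b,\ l\le x\le u,\ x\in\Z^n\}$.
We write $|I|$ for the encoding length of an instance $I$, and consider two recursive patterns for the matrix $A$.

\begin{definition}[Multi-stage and tree-fold matrices]
A matrix with $\sigma_1$ columns is \emph{multi-stage} with stage sizes $(\sigma_1)$.
For $\tau\ge2$, a matrix is \emph{multi-stage} with stage sizes $\sigma=(\sigma_1,\dots,\sigma_\tau)$ if, after permuting rows and columns, removing the first $\sigma_1$ columns leaves a block-diagonal matrix whose blocks are multi-stage with stage sizes $(\sigma_2,\dots,\sigma_\tau)$.
The transpose of a multi-stage matrix is \emph{tree-fold} with level sizes $\sigma$.
For $\tau=2$, these matrices are called \emph{$2$-stage stochastic} and \emph{$n$-fold}.
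\end{definition}

Throughout, logarithms are binary and
\[
S=S(\sigma):=\prod_{i=1}^{\tau}(\sigma_i+1),\qquad
R=R(\sigma):=\prod_{i=2}^{\tau}(\sigma_i+1).
\]
We call an IP \emph{small} if the entries of $A$ lie in $\{-2,\dots,2\}$, those of $b$ and $l$ lie in $\{0,1\}$, and $c=0$.
The Exponential Time Hypothesis (ETH) asserts that, for some $\delta>0$, \textsc{3-Sat} with $N$ variables has no $O(2^{\delta N})$ algorithm.

Klein and Reuter~\cite{KR} solve multi-stage IPs in time $2^{(d\Delta)^{O(d^{3\tau+1})}}|I|^{O(1)}$, where $d=\sum_i\sigma_i$ and $\Delta$ bounds the absolute values of the entries of $A$.
For two stages, Jansen, Klein, and Lassota~\cite{JKL} proved a double-exponential lower bound under the ETH.
Hunkenschr\"oder et al.~\cite{HKKLL} extended it to the bound $2^{2^{S^{o(1)}}}$, which is triple-exponential in $\tau$.
They also excluded time $2^{o(S)}|I|^{O(1)}$ for tree-fold IPs, refining a result of Knop, Pilipczuk, and Wrochna~\cite{KPW}.

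The multi-stage bound takes many steps.
In~\cite{JKL}, \textsc{3-Sat} is reduced to a restricted form of \textsc{Quadratic Congruences}, then to \textsc{Non-Unique Remainder}, and then to a $2$-stage IP whose coefficients are shrunk by three doubling chains per block.
In~\cite{HKKLL}, these chains are reordered, a dense row is split into partial sums, and the two systems are interleaved into a tri-diagonal matrix, which is finally cut into stages.
Shorter reductions based on primes are known when large coefficients are allowed, see Ganian and Ordyniak~\cite{GO} and Cslovjecsek et al.~\cite[Appendix~B]{CKLPP}.
Starting from those, one would still have to shrink the coefficients and arrange the resulting blocks in stages.

We prove the following.
\begin{enumerate}
\item (\textbf{Theorem~\ref{thm:ms}}) For every $\sigma$ with $\tau\ge2$, small multi-stage IPs with stage sizes $\sigma$ express \textsc{3-Sat} on $2^{\Omega(R)}$ variables. This gives the main theorem of~\cite{HKKLL}, with no use of~\cite{JKL}, tri-diagonal matrices, or the sparsification lemma.
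\item (\textbf{Corollary~\ref{cor:ms}}) The exponent $S^{o(1)}$ improves to $o(S)$, both for a fixed number of stages and for constant stage sizes.
\item (\textbf{Theorem~\ref{thm:tf}}) The tree-fold bound also follows directly from \textsc{3-Sat}, without \textsc{Subset Sum} or carry variables.
\end{enumerate}

The main idea is that one recurrence, $x_j=2x_{j+1}+q_jy+a_j$, does all the work.
It multiplies $y$ by a large number $q$ using small coefficients, its initial value serves as the slack of an incongruence modulo $q$, and its matrix is already bi-diagonal in the variables $x_j$.

The two auxiliary lemmas are known, and we include their proofs.
Lemma~\ref{lem:bi} is the bi-diagonal case of~\cite[Lemma~1]{HKKLL}.
Lemma~\ref{lem:inc} is the reduction of Stockmeyer and Meyer~\cite{SM}, see also~\cite[Problem~AN2]{GJ}.
Doubling chains and partial sums are established ways to make IPs sparse with small entries~\cite{EHKKLO,JKL,KPW}, and our recurrence merges the two.

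Section~\ref{sec:bi} treats bi-diagonal matrices, Section~\ref{sec:ms} contains the main proof, and Section~\ref{sec:tf} handles tree-fold IPs.
Section~\ref{sec:td} translates the bounds to tree-depth.

\section{Bi-Diagonal Matrices}\label{sec:bi}
A matrix is \emph{bi-diagonal} if, for each $j$, column $j$ vanishes outside rows $j$ and $j+1$.
In the next lemma, it is convenient to allow an empty first stage.

\begin{lemma}\label{lem:bi}
Let $\sigma_1\ge0$ and $\sigma_2,\dots,\sigma_\tau\ge1$.
Every bi-diagonal $S\times(S-1)$ matrix is multi-stage with stage sizes $\sigma$.
\end{lemma}
\begin{proof}
For $\tau=1$, the matrix has $S-1=\sigma_1$ columns.
For $\tau\ge2$, split the rows into $\sigma_1+1$ consecutive groups of size $R$.
Rows $j$ and $j+1$ lie in the same group unless $R$ divides $j$.
Hence removing the columns $R,2R,\dots,\sigma_1R$ leaves a block-diagonal matrix with bi-diagonal $R\times(R-1)$ blocks.
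By induction, these have stage sizes $(\sigma_2,\dots,\sigma_\tau)$. \qed
\end{proof}

\section{Multi-Stage Integer Programming}\label{sec:ms}
For any single $\sigma$, small IPs are solvable in polynomial time~\cite{KR}.
An asymptotic bound in $S$ therefore concerns a family of stage sizes.
The proof in~\cite{HKKLL} uses the sizes $(1,2s,\dots,2s)$, chosen according to the formula.
We give the reduction for each individual $\sigma$ and then deduce the bound for families.
Remark~\ref{rem:fixed} treats the other reading of the statement in~\cite{HKKLL}, in which $\sigma$ is fixed and the entries are unrestricted.

\begin{theorem}[Multi-stage lower bound]\label{thm:ms}
\leavevmode
\begin{itemize}
\item[i)] Let $\tau\ge2$ and $\sigma\in\Z_{\ge1}^\tau$, and let $N$ exceed an absolute constant.
If $R\ge 8\log N$, then a \textsc{3-Sat} formula with $N$ variables can be reduced in time $(NS)^{O(1)}$ to the feasibility of a small multi-stage IP with stage sizes $\sigma$.
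\item[ii)] Let $\mathcal F$ be a family of stage sizes such that, given $k\ge2$, a member with $R\ge k$ and $S\le k^{O(1)}$ can be computed in time $k^{O(1)}$.
Under the ETH, no algorithm solves all small multi-stage IPs with stage sizes in $\mathcal F$ in time $2^{2^{S^{o(1)}}}|I|^{O(1)}$.
If the computed member has $S=O(k)$, then time $2^{2^{o(S)}}|I|^{O(1)}$ is impossible as well.
\end{itemize}
\end{theorem}

Part ii) covers the family of all stage sizes, and also the sizes $(1,2s,\dots,2s)$ or $(s,\dots,s)$ when either of $\tau\ge2$ and $s\ge1$ is fixed and the other grows.
In each case, take the least value of the free parameter with $R\ge k$.
For the sizes $(1,s,\dots,s)$ this choice has $S=O(k)$, which gives the following.

\begin{corollary}\label{cor:ms}
Fix either $\tau\ge2$ or $s\ge1$.
Under the ETH, small IPs with $\tau$ stages of sizes $(1,s,\dots,s)$ cannot be solved in time $2^{2^{o(S)}}|I|^{O(1)}$.
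In particular, for $s=1$ they cannot be solved in time $2^{2^{2^{o(\tau)}}}|I|^{O(1)}$.
\end{corollary}

\paragraph*{Proof idea.}
A truth assignment is stored in the residues of one integer $r$, so that the formula becomes a list of conditions $r\not\equiv a\pmod q$.
Each $q$ has only $O(\log N)$ bits.
We check one condition by a recurrence with one step per bit, and Lemma~\ref{lem:bi} cuts this recurrence into stages.

\medskip
We assume that clauses are non-empty and distinct, and that no variable occurs twice in a clause.
Let $p_1<\dots<p_N$ be the first $N$ odd primes, and let $P$ be their product.
By Chebyshev's estimate, $p_N=O(N\log N)$.

\begin{lemma}\label{lem:inc}
Given a \textsc{3-Sat} formula with $N$ variables, one can compute in time $N^{O(1)}$ a list of pairs $(q,a)$, with $q\mid P$ and $0\le a<q\le p_N^3$, such that the formula is satisfiable if and only if some integer $r$ satisfies $r\not\equiv a\pmod q$ for all listed pairs.
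\end{lemma}
\begin{proof}
First list all pairs $(p_i,a)$ with $2\le a<p_i$.
They force $r\bmod p_i\in\{0,1\}$, which we read as the value of the $i$-th variable.
By the Chinese remainder theorem, every assignment arises in this way.
Next, for each clause, let $q$ be the product of the primes of its variables.
Exactly one assignment of these variables falsifies the clause, and it corresponds to one residue $a$ modulo $q$.
List this pair $(q,a)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ms}]
i) Define $L$ by
\[
L+1=\sigma_2\prod_{i=3}^{\tau}(\sigma_i+1)=S(\sigma_2-1,\sigma_3,\dots,\sigma_\tau).
\]
Then $L+1\ge R/2\ge4\log N$, so $2^L\ge N^4/2>p_N^3$ for large $N$.
Thus every pair $(q,a)$ from Lemma~\ref{lem:inc} has binary expansions $q=\sum_{j=0}^{L-1}2^jq_j$ and $a=\sum_{j=0}^{L-1}2^ja_j$.

The IP has one global variable $r$.
For each pair $(q,a)$, it has new variables $y,x_1,\dots,x_L$ and, with $x_0$ standing for $r$, the constraints
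\begin{equation}\label{eq:gadget}
x_j=2x_{j+1}+q_jy+a_j\quad(j=0,\dots,L-1),\qquad 1\le x_L\le q-1.
\end{equation}
All variables other than the $x_L$ range over $[0,2^{L+1}P]$, and the objective is zero.
This IP is small, and it can be written down in time $(NS)^{O(1)}$.

\smallskip\noindent\emph{Correctness.}
Multiplying the $j$-th equation by $2^j$ and summing gives
\begin{equation}\label{eq:sum}
r=2^Lx_L+qy+a.
\end{equation}
Since $q$ is odd, $2^Lx_L$ runs through exactly the non-zero residues modulo $q$ as $x_L$ runs through $1,\dots,q-1$.
So every solution has $r\not\equiv a\pmod q$ for all pairs, and the formula is satisfiable.

Conversely, suppose $r\not\equiv a\pmod q$ for all pairs.
Only $r\bmod P$ matters, so we may assume $2^LP\le r\le 2^{L+1}P$.
For each pair, choose integers $x_L\in[1,q-1]$ and $y$ satisfying~\eqref{eq:sum}.
Define $x_{L-1},\dots,x_1$ by the equations $j=L-1,\dots,1$ of~\eqref{eq:gadget}.
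The equation $j=0$ then follows from~\eqref{eq:sum}.
As $2^Lx_L+a<2^Lq\le r$, we have $0<y\le r$, and hence $x_L\le\dots\le x_1\le x_0=r$.
So all bounds hold.

\smallskip\noindent\emph{Stages.}
The first stage consists of the column of $r$ and $\sigma_1-1$ added zero columns.
Removing it leaves one block per pair.
After we append the equation $0=0$, the block with columns $y,x_1,\dots,x_L$ is
\[
\left(\begin{array}{c|cccc}
-q_0 & -2\\
-q_1 & 1 & -2\\
\vdots & & \ddots & \ddots\\
-q_{L-1} & & & 1 & -2\\
0 & & & & 0
\end{array}\right).
\]
The part to the right of the line is a bi-diagonal $(L+1)\times L$ matrix.
By Lemma~\ref{lem:bi}, it has stage sizes $(\sigma_2-1,\sigma_3,\dots,\sigma_\tau)$.
Adding the column of $y$ to its first stage gives the block the stage sizes $(\sigma_2,\dots,\sigma_\tau)$.
Hence the whole matrix has stage sizes $\sigma$.

\smallskip
ii) Given a formula, compute $\sigma\in\mathcal F$ for $k=\lceil8\log N\rceil$ and apply i).
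Then $k\le S\le(\log N)^{O(1)}$ and $|I|=N^{O(1)}$.
Consequently $S^{o(1)}=o(\log N)$, and if $S=O(k)$, then also $o(S)=o(\log N)$.
Either algorithm would decide \textsc{3-Sat} in time $2^{2^{o(\log N)}}N^{O(1)}=2^{N^{o(1)}}$, contrary to the ETH. \qed
\end{proof}

\begin{remark}\label{rem:fixed}
Read literally, \cite[Theorem~1]{HKKLL} fixes any $\tau\ge1$ and $\sigma$, puts no bound on the entries, and excludes a polynomial running time.
If $\sigma_2+\dots+\sigma_\tau\ge2$, this follows from Lemma~\ref{lem:inc} alone.
Use one equation $r=qy+z+a$ per pair, with new variables $y,z$ and bounds $1\le z\le q-1$ and $0\le r,y\le3P$.
After padding with zero columns, this IP has stage sizes $\sigma$, so the problem is NP-hard.

In the remaining cases, $\sigma=(\sigma_1)$ and $\sigma=(\sigma_1,1)$, the statement is false under either reading.
Variables with a zero column can be optimized separately, and all others are determined by the first stage.
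The integer solutions of $Ax=b$, if any, then form an affine lattice of dimension at most $\sigma_1$, which the Hermite normal form provides.
Kannan's algorithm~\cite{Kannan}, which solves IPs in $d$ variables in time $d^{O(d)}|I|^{O(1)}$, therefore takes time $2^{2^{O(\log S)}}|I|^{O(1)}$.
This is why Theorem~\ref{thm:ms} asks for $R$ to be large, and not only $S$.
Compare the $2$-stage algorithm of Ligthart~\cite{Ligthart}, whose dependence on $\sigma_1$ is single-exponential.
\end{remark}

\section{Tree-Fold Integer Programming}\label{sec:tf}
This section is independent of Section~\ref{sec:ms}.
Here we use the sparsification lemma~\cite{IPZ} in the following form: under the ETH, \textsc{3-Sat} with $M$ clauses cannot be solved in time $2^{o(M)}$.

\begin{theorem}[Tree-fold lower bound]\label{thm:tf}
Let $\tau\ge1$ and $\sigma\in\Z_{\ge1}^\tau$.
A \textsc{3-Sat} formula with $M\le S/4$ clauses can be reduced in time $S^{O(1)}$ to the feasibility of a tree-fold IP with level sizes $\sigma$ and matrix entries in $\{-2,\dots,2\}$.
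Hence the ETH excludes time $2^{o(S)}|I|^{O(1)}$ on every family of level sizes in which, given $k$, a member with $k\le S\le O(k)$ can be computed in time $k^{O(1)}$.
\end{theorem}
For $\tau=2$, this is the bound $2^{o(\sigma_1\sigma_2)}$ of~\cite{HKKLL} for $n$-fold IPs.

\paragraph*{Proof idea.}
Each top row checks many clauses at once as digits in base $4$, as in the textbook reduction to \textsc{Subset Sum}.
Doubling chains, as in~\cite{KPW,HKKLL}, supply the powers of $4$.

\begin{proof}
Take a $0/1$ variable for each variable of the formula and a slack $s_C\in\{0,1,2\}$ for each clause $C$.
Put $e_C:=(\text{number of true literals in }C)-1-s_C$.
As no variable occurs twice in a clause, this is an affine function with linear coefficients in $\{-1,0,1\}$, and $|e_C|\le3$.
The formula is satisfiable if and only if all $e_C$ can vanish simultaneously.

Since $\sigma_1R/2\ge S/4\ge M$, we can split the clauses into $\sigma_1$ possibly empty groups of size at most $\lceil R/2\rceil$.
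For a group $C_0,C_1,\dots$, impose the single equation $\sum_j4^je_{C_j}=0$.
It forces every $e_{C_j}$ to vanish, because the first non-zero one would be divisible by $4$.

For each variable $v$, including the slacks, set $v_0=v$ and add variables $v_i\in[0,2^{i+1}]$ with $v_i=2v_{i-1}$ for $i=1,\dots,R-1$.
In the group equations we have $2j\le R-1$, so we can replace each term $4^jv$ by $v_{2j}$.
All matrix entries now lie in $\{-2,\dots,2\}$.
Removing the $\sigma_1$ group equations leaves one block per variable $v$, whose transpose is a bi-diagonal $R\times(R-1)$ matrix.
By Lemma~\ref{lem:bi}, the IP has level sizes $\sigma$.
(For $\tau=1$, we have $R=1$ and only the group equations are present.)

For the last claim, take $k=4M$.
The algorithm would then decide the formula in time $2^{o(M)}$. \qed
\end{proof}

\section{Consequences for Tree-Depth}\label{sec:td}
Join two columns of $A$ by an edge if some row is non-zero in both.
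The tree-depth of this graph is the \emph{primal tree-depth} $\td_P(A)$, and the \emph{dual tree-depth} is $\td_D(A):=\td_P(A^\intercal)$.
Removing the stages one after another shows that stage sizes $\sigma$ imply $\td_P(A)\le\sum_i\sigma_i$.
For $\sigma=(1,\dots,1)$, this sum is $\tau$ and $S=2^\tau$.
Corollary~\ref{cor:ms} and Theorem~\ref{thm:tf} thus give the following.

\begin{corollary}
Under the ETH, IPs with matrix entries in $\{-2,\dots,2\}$ can be solved neither in time $2^{2^{o(2^{\td_P(A)})}}|I|^{O(1)}$ nor in time $2^{o(2^{\td_D(A)})}|I|^{O(1)}$.
\end{corollary}
The first bound sharpens the bound $2^{2^{2^{o(\td_P(A))}}}$ of~\cite{HKKLL}.
The second is known~\cite{KPW,HKKLL}.

\end{document}
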